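# Nonstationarity of Beta and Dirichlet ARMA Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the stationarity problem for beta autoregressive moving average (βARMA) models. For all orders and all the usual link functions, no stationary solution exists once the transformed observations enter the recursion, however small their coefficients are. Under the logit link the observations approach {0,1} almost surely, at least as fast as the reciprocal of a tower of exponentials. This collapse extends to seasonal and fractionally integrated models and to nondegenerate Dirichlet ARMA models. For invertible logit models with positive lag-one feedback, neither the intercept nor the precision can be estimated consistently by any method. We then show that a time-varying precision restores geometric ergodicity, and we characterize the stationarity region, up to its critical case, by a Lyapunov exponent. The same characterization holds for the martingalized logit-beta model.

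***MOS subject classifications:*** 62M10; 60J05; 62F12.

## 1 Introduction

Rates and proportions observed over time are common in hydrology, economics and epidemiology. A standard tool for such data is the βARMA model of Rocha and Cribari-Neto (2009), which combines beta regression with the generalized ARMA scheme of Benjamin et al. (2003). It has seasonal (Bayer et al., 2018), fractionally integrated (βARFIMA; Pumi et al., 2019) and Dirichlet (Katz et al., 2024) versions.

Given a link function $g$ and a precision $\nu>0$, the βARMA$(p,q)$ model is

$$
Y_t\mid\mathcal F_{t-1}\sim \mathrm{Beta}\big(\nu\mu_t,\nu(1-\mu_t)\big),\qquad
\eta_t\equiv g(\mu_t)=\alpha+\sum_{i=1}^p\varphi_i\,g(Y_{t-i})+\sum_{j=1}^q\theta_j r_{t-j},
\tag{1}
$$

where $r_t$ is a prediction error. The form of (1) suggests that the usual condition on the autoregressive roots should give a stationary process. Pumi et al. (2021, Section 2.3) record the stationarity of βARMA and βARFIMA models as an open problem outside trivial cases.

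The available results concern different recursions. Woodard et al. (2011) treat bounded responses after truncating them away from the boundary. Gorgi and Koopman (2023) study beta models under a contraction condition. Franchi and Truquet (2023) obtain stationary Dirichlet models driven by bounded functions of the past, and note that their method does not cover unbounded ones. The closest work is that of Zheng et al. (2015) and Zheng and Chen (2017). They keep the logit of the past observations but change the link of the mean, so that the errors become martingale differences. For these martingalized models they give sufficient conditions for stationarity.

The main goal of this paper is to settle the problem for model (1) itself. The answer is negative: if some $g(Y_{t-i})$ has a nonzero net coefficient in (1), there is no stationary solution. The reason is that a beta variable with a small mean $\mu$ is typically of size $\exp\{-1/(\nu\mu)\}$, far below $\mu$. Under the logit link, $|g(Y_t)|$ is therefore of order $e^{|\eta_t|}$, and no linear recursion can absorb this amplification. The proofs must also exclude cancellations between lags, for coefficients of arbitrary signs.

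This has consequences for inference. We show that, in the common case of positive dependence, the intercept and the precision admit no consistent estimator. We also show how fast the precision must grow near the boundary to remove the problem.

Section 2 defines the models and states the nonstationarity theorems. Section 3 deals with estimation, and explains why the collapse is rarely seen when $\nu$ is large. Section 4 gives the stationarity regions under a time-varying precision and for the martingalized model. Section 5 concludes, and the Appendix contains the proofs of the theorems.

**Notation:** We write $\Phi(z)=1-\sum_i\varphi_iz^i$, $\Theta(z)=1+\sum_j\theta_jz^j$ and $m=\max(p,q)\ge1$, with missing coefficients set to zero. The symbol $\|\cdot\|$ denotes the $\ell^1$ norm and its induced matrix norm, and $\mathbf e_i$ is the $i$-th unit vector. The variable $G_a$ is gamma with shape $a$ and unit scale, and $\psi$ is the digamma function. We put $\mathrm{tow}(0)=1$ and $\mathrm{tow}(k+1)=\exp\{\mathrm{tow}(k)\}$. Positive nonrandom constants $c,C$ may change from line to line unless they are fixed explicitly.

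## 2 The Beta and Dirichlet ARMA Models

Two choices of the error in (1) are in use, and we cover both.

**Definition 2.1** (βARMA processes). Let $g:(0,1)\to\mathbb R$ be an increasing homeomorphism. A βARMA$(p,q)$ process is a process $\{Y_t\}_{t\ge1}$, adapted to a filtration $\{\mathcal F_t\}_{t\geq 0}$, that satisfies (1) with $\mathcal F_0$-measurable starting values and with either

- *link-scale errors* $r_t=g(Y_t)-\eta_t$, or
- *response-scale errors* $r_t=Y_t-\mu_t$.

It is a *stationary solution* if $\{(Y_t,\mu_t)\}$ is strictly stationary.

Let $\pi_i$ be the net coefficient of $g(Y_{t-i})$ in (1). Thus $\pi_i=\varphi_i+\theta_i$ for link-scale errors and $\pi_i=\varphi_i$ for response-scale errors. We say that the model has *feedback* if $\boldsymbol\pi=(\pi_1,\ldots,\pi_m)^\top\ne\mathbf 0$.

Our only condition on the link concerns the tails $h_-(x)=g^{-1}(-x)$ and $h_+(x)=1-g^{-1}(x)$.

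**(L)** For every $K\ge1$ there is $\epsilon>0$ such that $h_\pm(x)\,|\log h_\pm(Kx)|=O(x^{-\epsilon})$ as $x\to\infty$.

**Remark 2.1.** Condition (L) holds for tails of order $e^{-x}$, $x^{-1}e^{-x^2/2}$, $\exp(-e^x)$ or $x^{-k}$ with $k>0$. It therefore covers the logit, probit, log-log, complementary log-log, Cauchy and Student links.

The next definition allows several components and infinitely many lags. Fix $J\ge2$ and a $(J-1)\times J$ matrix $\mathbf V$, with columns $\mathbf v_1,\ldots,\mathbf v_J$, whose kernel is spanned by $(1,\ldots,1)^\top$. The *log-ratio link* $\mathbf y\mapsto\mathbf V\log\mathbf y$ maps the open simplex bijectively onto $\mathbb R^{J-1}$. The additive and isometric log-ratios are of this form.

**Definition 2.2** (Linear Dirichlet processes). Put $\mathbf X_t=\mathbf V\log\mathbf Y_t$ and $\boldsymbol\eta_t=\mathbf V\log\boldsymbol\mu_t$. A linear Dirichlet process satisfies, for $t\geq1$,

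$$
\mathbf Y_t\mid\mathcal F_{t-1}\sim\mathrm{Dirichlet}(\nu\boldsymbol\mu_t),\qquad
\boldsymbol\eta_t=\boldsymbol\omega_t+\sum_{i=1}^{t-1}\big\{\mathbf A_i\mathbf X_{t-i}+\mathbf B_i(\mathbf X_{t-i}-\boldsymbol\eta_{t-i})\big\},
\tag{2}
$$

where $\mathbf A_i,\mathbf B_i$ are arbitrary square matrices and every $\boldsymbol\omega_t$ is $\mathcal F_0$-measurable.

The term $\boldsymbol\omega_t$ holds the intercept, any strictly exogenous covariates, and the contribution of times $s\le0$. Hence (2) includes the Dirichlet ARMA model of Katz et al. (2024) with constant precision. For $J=2$ it includes the βARMA, seasonal βARMA and βARFIMA models with logit link and link-scale errors.

### 2.1 Stationarity and Long-Run Behavior

**Theorem 2.1.** *Consider a βARMA$(p,q)$ model whose link satisfies (L).*

*(a) If the model has feedback, then for all starting values*

$$
\max_{0\le j<m}\big(|g(Y_{t+j})|+|\eta_{t+j}|\big)\to\infty\ \text{ a.s.},\qquad
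\min_{0\le j<m}Y_{t+j}(1-Y_{t+j})\to0\ \text{ in probability}.
$$

*In particular, there is no stationary solution.*

*(b) Suppose that there is no feedback. With link-scale errors, $\eta_t=\alpha+\sum_i\varphi_i\eta_{t-i}$ does not depend on the observations. With response-scale errors, the model is a pure moving average and has a stationary solution, which is unique in law and ergodic.*

The proof of (a) also applies with bounded covariates, and with any predictable precision that stays in a compact subset of $(0,\infty)$. For log-ratio links we can allow infinitely many lags and bound the speed of the collapse.

**Theorem 2.2.** *In model (2), assume that*

$$
d_j\equiv\inf\{i\ge1:(\mathbf A_i+\mathbf B_i)\mathbf v_j\ne\mathbf 0\}<\infty,\qquad j=1,\ldots,J,
\tag{3}
$$

*and put $D=\max_jd_j$. There is an almost surely finite time $T$ such that*

$$
\min_{t\le s<t+D}\ \min_{1\le j\le J}Y_{sj}\le\frac1{\mathrm{tow}(\lfloor(t-T)/D\rfloor)}\qquad\text{for all }t\ge T.
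$$

*In particular, there is no stationary solution. If all the $d_j$ are equal, as is always the case for $J=2$, the bound holds with $s=t$.*

For $J=2$, condition (3) says only that the model has feedback. It holds for every βARFIMA model with a nonzero fractional parameter, because infinitely many moving average coefficients are then nonzero. For general $J$ it holds, for example, whenever $\mathbf A_1+\mathbf B_1$ is nonsingular.

**Remark 2.2.** For $J\ge3$, condition (3) cannot be weakened to "some $\mathbf A_i+\mathbf B_i$ is nonzero". Take $J=3$, put $U_t=\log(Y_{t1}/Y_{t2})$, and let

$$
\log(\mu_{t1}/\mu_{t3})=\log(\mu_{t2}/\mu_{t3})=U_{t-1}.
$$

Given the past, $U_t$ is the logit of a symmetric beta variable, so $U_t\ge0$ with probability $1/2$. When $U_{t-1}\ge0$, the shape of that variable lies in $[\nu/3,\nu/2]$. The two-step kernel of $\{U_t\}$ thus satisfies Doeblin's condition, and a stationary solution exists.

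## 3 Estimation and Asymptotic Theory

Inference for (1) is usually based on the consistency and asymptotic normality of the conditional maximum likelihood estimator; see Rocha and Cribari-Neto (2009) and Pumi et al. (2019). Nonstationarity alone does not exclude consistency, but the next theorem does.

**Theorem 3.1.** *Consider model (1) with logit link, link-scale errors and fixed starting values. Assume that $\varphi_1+\theta_1>0$ and that $\Theta(z)\ne0$ for $|z|\le1$. For $\delta\in\mathbb R$, let $P_\delta$ be the law of $\{Y_t\}_{t\ge1}$ when $(\alpha,\nu)$ is replaced by*

$$
\big(\alpha+\Theta(1)\delta,\ \nu e^{\delta}\big).
\tag{4}
$$

*No two of the laws $P_\delta$ are mutually singular. Consequently, any sequence of estimators of the intercept, or of the precision, is consistent at no more than one point of the curve (4), even if all other parameters are known.*

Regularity assumptions that would imply consistency on an open set of such parameters must therefore fail for data generated by the model.

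The next result explains why simulations can nevertheless look stable. Under the classical root condition, the collapse takes a time at least exponential in $\nu$.

**Proposition 3.1.** *Consider (1) with link-scale errors and fixed starting values, and assume that $\Phi(z)\ne0$ for $|z|\le1$. Let $\{\bar\eta_t\}$ be the bounded sequence obtained by setting $r_t=0$ for $t\ge1$. For every $\delta>0$ there is $c>0$, independent of $n$ and $\nu$, such that*

$$
P\Big(\max_{1\le t\le n}|g(Y_t)-\bar\eta_t|>\delta\Big)\le2ne^{-c\nu}.
$$

*Proof.* Write $\Theta(z)/\Phi(z)=\sum_{j\ge0}\chi_jz^j$, so that $g(Y_t)-\bar\eta_t=\sum_{j=0}^{t-1}\chi_jr_{t-j}$. Put $\delta'=\delta/\sum_j|\chi_j|$, and let $\sigma$ be the first time $t\ge1$ with $|r_t|>\delta'$. The event in question implies $\sigma\le n$.

For $t\le\sigma$ we have $|\eta_t-\bar\eta_t|\le\delta$, so $\eta_t$ lies in a fixed compact set. On that set, $|r_t|>\delta'$ implies $|Y_t-\mu_t|\ge\delta''$ for some fixed $\delta''>0$. A beta variable with mean $\mu$ and precision $\nu$ satisfies $P(|Y-\mu|\ge x)\le2e^{-2(\nu+1)x^2}$ (Marchal and Arbel, 2017). Hence $P(\sigma=t)\le2e^{-c\nu}$, and we sum over $t\le n$. $\square$

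## 4 Time-Varying Precision and Martingalized Models

We now study two modifications of (1). In both,

$$
X_t=\operatorname{logit}Y_t,\qquad
\eta_t=\alpha+\sum_{i=1}^m\varphi_iX_{t-i}+\sum_{j=1}^m\theta_j(X_{t-j}-\eta_{t-j}).
\tag{5}
$$

Throughout this section we make the usual identifiability assumption that $\Phi$ and $\Theta$ have no common zero and $(\varphi_m,\theta_m)\ne(0,0)$. It implies $\boldsymbol\pi\neq\mathbf 0$.

**Definition 4.1** (Time-varying precision). Let $w:\mathbb R\to(0,\infty)$ be continuous. The model consists of (5) and

$$
Y_t\mid\mathcal F_{t-1}\sim\mathrm{Beta}\big(\nu_t\mu_t,\nu_t(1-\mu_t)\big),\qquad
\operatorname{logit}\mu_t=\eta_t,\qquad \nu_t=\frac{1+e^{|\eta_t|}}{w(\eta_t)}.
$$

The conditional mean follows the same recursion as in (1), and the smaller shape parameter equals $1/w(\eta_t)$. Other dynamic specifications of the precision appear in Zheng et al. (2022) and Franchi and Truquet (2023).

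**Definition 4.2** (Martingalized model; Zheng et al., 2015). The model consists of (5) and

$$
Y_t\mid\mathcal F_{t-1}\sim\mathrm{Beta}\big(\nu\mu_t,\nu(1-\mu_t)\big),\qquad
\psi(\nu\mu_t)-\psi\big(\nu(1-\mu_t)\big)=\eta_t.
$$

Let $\mathbf H$ be the $m\times m$ matrix with first column $-(\theta_1,\ldots,\theta_m)^\top$, ones on the superdiagonal, and zeros elsewhere. Given independent copies $W_t$ of an integrable variable $W$, define

$$
\mathbf Q_t=\mathbf H+W_t\,\boldsymbol\pi\mathbf e_1^\top,\qquad
\gamma(W)=\inf_{n\ge1}\frac1n\,\mathbb E\log\|\mathbf Q_n\cdots\mathbf Q_1\|\in[-\infty,\infty).
$$

Below, $E$ denotes a standard exponential variable.

**Theorem 4.1.**

*(a) In Definition 4.1, suppose that $w(\eta)\ge c|\eta|^{1+\epsilon}$ for some $c,\epsilon>0$ and all large $|\eta|$. Then there is no stationary solution.*

*(b) In Definition 4.1, suppose that $w(\eta)=\kappa|\eta|+O(\log(2+|\eta|))$ with $\kappa\ge0$, and put $W=1+\kappa E$. If $\gamma(W)<0$, there is a stationary solution, which is unique in law and geometrically β-mixing. If $\gamma(W)>0$, there is no stationary solution.*

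*(c) The conclusions of (b) hold for the martingalized model with $W=E$.*

Lyapunov exponents govern the stationarity of random affine recursions (Bougerol and Picard, 1992). Cline and Pu (2004) use the exponent of a limiting system to obtain drift conditions for nonlinear models, and our proof of sufficiency follows that principle. For necessity we control a state-dependent perturbation by a lemma of Karlsson and Margulis (1999).

**Corollary 4.1.** *In Definition 4.1, let $\nu_t=\nu\{\mu_t(1-\mu_t)\}^{-\tau}$. If $\tau<1$, there is no stationary solution. If $\tau\ge1$, there is a unique and geometrically β-mixing stationary solution when $\Phi$ has no zero in $|z|\le1$, and there is none when $\Phi$ has a zero in $|z|<1$.*

*Proof.* Here $w(\eta)$ lies between two constant multiples of $e^{(1-\tau)|\eta|}$. For $\tau<1$, apply (a). For $\tau\ge1$, apply (b) with $\kappa=0$. Then $\mathbf Q_t$ is a constant matrix with characteristic polynomial $z^m\Phi(1/z)$, and $\gamma$ is the logarithm of its spectral radius. $\square$

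**Remark 4.1.** For $m=1$ we have $\gamma(W)=\mathbb E\log|(\varphi_1+\theta_1)W-\theta_1|$. The martingalized AR(1) model is therefore stationary for $|\varphi_1|<\exp(-\mathbb E\log E)\approx1.781$, and has no stationary solution above this value.

## 5 Conclusions

The βARMA model with a standard link has a stationary solution only when the transformed observations drop out of its recursion. Under the logit link the same holds for its seasonal and long-memory versions, and nondegenerate Dirichlet ARMA models also collapse. With a large precision the model can describe data over a long finite horizon, but it does not support the usual large-sample theory. Replacing $\nu$ by $\nu/\{\mu_t(1-\mu_t)\}$ adds no parameter, keeps the recursion for the mean, and restores the classical root condition.

We have not decided the critical case $\gamma(W)=0$, nor classified the Dirichlet models that violate (3). The Kumaraswamy ARMA model, which Pumi et al. (2021) also mention, behaves differently near the boundary and is not covered here.

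## Appendix

All the proofs use the identity

$$
\log G_a\overset{d}{=}\log G_{a+1}-E/a,
\tag{A-1}
$$

with $E$ independent of $G_{a+1}$ (Stuart, 1962). For $Y\sim\mathrm{Beta}(a,b)$ it gives

$$
\operatorname{logit}Y\overset d=\log G_{a+1}-\log G'_{b+1}-E'/a+E/b,
\tag{A-2}
$$

where the four variables are independent. Conditioning on all of them except one exponential shows that

$$
P(\operatorname{logit}Y\in I)\le\min(a,b)\,|I|\qquad\text{for every interval }I.
\tag{A-3}
$$

### A-1 Proof of Theorem 2.1

Put $X_t=g(Y_t)$. Both versions of the model have the form

$$
\eta_t=\omega_t+\sum_{i=1}^m(\pi_iX_{t-i}-\vartheta_i\eta_{t-i}),
\tag{A-4}
$$

with $\omega_t$ predictable and uniformly bounded. For link-scale errors, $\vartheta_i=\theta_i$ and $\omega_t=\alpha$. For response-scale errors, $\vartheta_i=0$ and $\omega_t=\alpha+\sum_j\theta_jr_{t-j}$.

Define the $\mathcal F_{t-1}$-measurable state $\mathbf S_t\in\mathbb R^m$ by $S_{t,1}=\eta_t$ and

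$$
S_{t,i}=\sum_{j=i}^m(\pi_jX_{t+i-1-j}-\vartheta_j\eta_{t+i-1-j}),\qquad 2\le i\le m.
$$

Let $\mathbf H$ be as in Section 4, with $\vartheta_i$ in place of $\theta_i$. Then

$$
\mathbf S_{t+1}=\omega_{t+1}\mathbf e_1+\mathbf H\mathbf S_t+\boldsymbol\pi X_t.
\tag{A-5}
$$

**Lemma A-1.** *Let $\{X_t\}$ be adapted and satisfy (A-4) with $\boldsymbol\pi\ne\mathbf 0$. Assume the following, uniformly in $t$.*

*(H1) For every $K\ge1$ there are $C,\epsilon>0$ with $P(|X_t|\le K|\eta_t|\mid\mathcal F_{t-1})\le C|\eta_t|^{-\epsilon}$.*

*(H2) For all $R,L>0$ there is $\delta>0$ with $P(|X_t|\ge L\mid\mathcal F_{t-1})\ge\delta$ on $\{|\eta_t|\le R\}$.*

*Then $\max_{0\le j<m}(|X_{t+j}|+|\eta_{t+j}|)\to\infty$ almost surely, and $\max_{0\le j<m}|X_{t+j}|\to\infty$ in probability.*

*Proof.* Let $d=\min\{i:\pi_i\ne0\}$ and $N_t=1+\|\mathbf S_t\|$. The matrix $\mathbf H$ acts as a shift on vectors whose first coordinate is zero. Hence $\mathbf e_1^\top\mathbf H^j\boldsymbol\pi$ vanishes for $j<d-1$ and equals $\pi_d$ for $j=d-1$. Iterating (A-5) gives a constant $C_0$ such that

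$$
\max_{0\le k<d}|\eta_{t+k}|\le C_0N_t,\qquad
|\eta_{t+d}-\pi_dX_t|\le C_0N_t,\qquad
N_{t+1}\le C_0(N_t+|X_t|).
\tag{A-6}
$$

Put $K_0=\max(1,2C_0/|\pi_d|)$, and call $t$ a *burst* if $|X_t|\ge K_0N_t$. At a burst, the second inequality in (A-6), followed by the first applied at time $t+j$, gives

$$
|\eta_{t+d}|\ge\tfrac12|\pi_d||X_t|,\qquad
N_{t+j}\ge\frac{|\pi_d||X_t|}{2C_0}\quad(1\le j\le d).
\tag{A-7}
$$

*Step 1: a large burst is likely to produce a larger one.* A *successor* of a burst $t$ is a burst $u\in(t,t+d]$ with $|X_u|\ge2|X_t|$. Suppose that $t$ has no successor. Then $|X_u|\le K_0N_u+2|X_t|$ for $t<u\le t+d$. Since $N_t\le|X_t|$, induction with the third inequality in (A-6) gives $N_u+|X_u|\le C|X_t|$ for these $u$.

By (A-7), it follows that $|X_{t+d}|\le K_1|\eta_{t+d}|$ for a fixed $K_1\ge1$. Apply (H1) at time $t+d$ and use (A-7) again. On the event that $t$ is a burst, we obtain

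$$
P(t\text{ has no successor}\mid\mathcal F_t)\le C_1|X_t|^{-\epsilon}.
\tag{A-8}
$$

*Step 2: escape of the state.* Choose $L_0$ with $C_1\sum_{k\ge0}(2^kL_0)^{-\epsilon}\le1/2$. Start from a burst with $|X_t|\ge L_0$, and pass repeatedly to the first successor. These times are stopping times, so (A-8) applies to each of them. The sequence is therefore infinite with conditional probability at least $1/2$. In that case (A-7) shows that the event $\mathcal E=\{N_s\to\infty\}$ occurs.

Fix $R$, and take $\delta$ from (H2) with $L=\max(L_0,K_0R)$. Then $P(\mathcal E\mid\mathcal F_{t-1})\ge\delta/2$ on $\{N_t\le R\}$. By Lévy's zero-one law, $P(\mathcal E\mid\mathcal F_{t-1})\to0$ almost surely on $\mathcal E^c$. Thus, almost surely on $\mathcal E^c$, we have $N_t>R$ for all large $t$. This holds for every integer $R$, so $P(\mathcal E^c)=0$.

*Step 3: the observations.* For $1\le i<m$, equation (A-5) gives

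$$
S_{t,i+1}=S_{t+1,i}-\pi_iX_t+\vartheta_i\eta_t-\omega_{t+1}1\{i=1\}.
$$

Induction on $i$ yields $N_t\le C\{1+\max_{0\le j<m}(|X_{t+j}|+|\eta_{t+j}|)\}$, which proves the first assertion. For $R\ge L$, this bound and (H1) with $K=1$ give

$$
P\Big(\max_{0\le j<m}|X_{t+j}|\le L\Big)\le P\big(N_t\le C(1+L+R)\big)+mCR^{-\epsilon}.
$$

Let $t\to\infty$ and then $R\to\infty$. $\square$

We now check the hypotheses for model (1). Condition (H2) holds because the beta density is positive and jointly continuous in its argument and parameters.

For (H1), let $\eta_t=-x$ with $x$ large, so that $\mu_t=h_-(x)$ and $y\equiv h_-(Kx)\le1/2$. Markov's inequality and (A-3) give

$$
P(Y_t\ge y\mid\mathcal F_{t-1})
\le P(Y_t>\tfrac12\mid\mathcal F_{t-1})+\nu\mu_t|\operatorname{logit}y|
\le h_-(x)\{2+\nu|\log h_-(Kx)|\}.
$$

By (L), this is $O(x^{-\epsilon})$. The case $\eta_t>0$ is symmetric, and bounded values of $\eta_t$ are covered by enlarging the constant. Hence

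$$
P\big(\operatorname{sign}(\eta_t)X_t\le K|\eta_t|\ \big|\ \mathcal F_{t-1}\big)\le C|\eta_t|^{-\epsilon}.
\tag{A-9}
$$

This implies (H1), and part (a) follows from Lemma A-1.

In part (b), the claim for link-scale errors is immediate from (A-4). For response-scale errors, $(r_t,\ldots,r_{t-m+1})$ is a Markov chain on $(-1,1)^m$, and $|\eta_t|\le|\alpha|+\sum_j|\theta_j|$. The conditional density of $r_t$ is therefore uniformly bounded below on a fixed neighborhood of zero. The $m$-step kernel satisfies Doeblin's condition, so the chain is uniformly ergodic. Finally, $(Y_t,\mu_t)$ is a function of two consecutive states. $\square$

### A-2 Proof of Theorem 2.2

By conditioning on $\mathcal F_0$, we may take $\{\boldsymbol\omega_t\}$ nonrandom. Let $E_{tj}$ be standard exponential and $U_{tj}$ standard uniform variables, all independent, and let $\{\mathcal G_t\}$ be their filtration. By (A-1) and the gamma representation of the Dirichlet law, the process can be realized as

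$$
\mathbf X_t=\sum_{j=1}^J\mathbf v_j\Big(\log\Gamma_{tj}-\frac{E_{tj}}{\nu\mu_{tj}}\Big),
$$

where $\Gamma_{tj}$ is the $U_{tj}$-quantile of the gamma law with shape $\nu\mu_{tj}+1$. Since $\|\mathbf V\log\mathbf y\|\le C|\log\min_jy_j|$, we can fix $c>0$ such that

$$
\min_jy_j\le\exp(-c\|\mathbf V\log\mathbf y\|)
\tag{A-10}
$$

on the simplex. Let $j(t)$ be the first index that minimizes $\mu_{tj}$. It is $\mathcal G_{t-1}$-measurable.

On the event $\{j(t)=j\}$, freeze all noise variables except $E_{tj}$. Varying $E_{tj}$ moves $\mathbf X_t$ along $\mathbf v_j$. By (2), the definition of $d_j$ and induction, it changes neither $\boldsymbol\eta_s$ nor $\mathbf X_s$ for $t<s<t+d_j$. Therefore

$$
\boldsymbol\eta_{t+d_j}=\mathbf z-\frac{E_{tj}}{\nu\mu_{tj}}(\mathbf A_{d_j}+\mathbf B_{d_j})\mathbf v_j,
$$

where $\mathbf z$ does not depend on $E_{tj}$. The values of $E_{tj}$ for which $\|\boldsymbol\eta_{t+d_j}\|\le L$ thus lie in an interval of length at most $CL\mu_{tj}$. The same is true for $\|\mathbf X_t\|\le L$, because $\mathbf v_j\ne\mathbf 0$. An interval of length $\ell$ has exponential probability at most $1-e^{-\ell}$.

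Define $t_0=1$, $t_{k+1}=t_k+d_{j(t_k)}$ and $\zeta_k=\|\boldsymbol\eta_{t_k}\|$. Each $t_k-1$ is a stopping time; put $\mathcal H_k=\mathcal G_{t_k-1}$. The preceding paragraph and (A-10) give a constant $C_2$ such that, for every positive $\mathcal H_k$-measurable $L$,

$$
\min\big\{P(\zeta_{k+1}>L\mid\mathcal H_k),\ P(\|\mathbf X_{t_k}\|>L\mid\mathcal H_k)\big\}\ge\exp\big(-C_2Le^{-c\zeta_k}\big).
\tag{A-11}
$$

Call step $k$ *good* if $\zeta_{k+1}>e^{c\zeta_k/2}$ and $\|\mathbf X_{t_k}\|>\zeta_k$. This event belongs to $\mathcal H_{k+1}$. By (A-11), it fails with conditional probability at most $C_3e^{-c\zeta_k/2}$. Choose $L_0$ so large that

$$
e^{cx/2}\ge2x\ \text{ for }x\ge L_0,\qquad C_3\sum_{n\ge0}\exp(-c2^nL_0/2)\le\tfrac12.
$$

On $\{\zeta_k\ge L_0\}$, all steps from $k$ onward are then good with conditional probability at least $1/2$. Moreover, (A-11) gives $P(\zeta_{k+1}>L_0\mid\mathcal H_k)\ge e^{-C_2L_0}$ whatever the value of $\zeta_k$.

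Let $\mathcal E$ be the event that $\zeta_k\to\infty$ and all but finitely many steps are good. We have shown that $P(\mathcal E\mid\mathcal H_k)\ge e^{-C_2L_0}/2$ for every $k$. Lévy's zero-one law gives $P(\mathcal E)=1$.

On $\mathcal E$, the numbers $z_k=c\zeta_k/4$ eventually satisfy $z_k\ge1$ and $z_{k+1}\ge(c/4)e^{2z_k}\ge e^{z_k}$. By (A-10), there is a finite $k_0$ with

$$
\min_jY_{t_k,j}\le e^{-4z_k}\le1/\mathrm{tow}(k-k_0),\qquad k\ge k_0.
$$

Every window $[t,t+D)$ contains some $t_k$, and then $k\ge(t-1)/D$. The bound follows with $T=1+k_0D$. If all the $d_j$ equal $D$, apply the argument with $t_0=1,\ldots,D$. The resulting sequences cover all times. $\square$

### A-3 Proof of Theorem 3.1

After reparametrizing, it suffices to compare $P_0$ and $P_\delta$. We compare their one-step conditional laws along a path, in the manner of Kabanov et al. (1977).

*Step 1: escape to $+\infty$.* Use the notation of Lemma A-1, now with $d=1$ and $\pi_1>0$. Suppose that $X_t\ge K_0N_t$. By (A-6), $\eta_{t+1}\ge\pi_1X_t/2$ and $N_{t+1}\le2C_0X_t$. For a fixed large $K$, the inequality $X_{t+1}>K\eta_{t+1}$ thus implies

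$$
X_{t+1}\ge\max(K_0N_{t+1},2X_t).
$$

By (A-9), that inequality fails with conditional probability at most $CX_t^{-\epsilon}$. The variable $X_1$ exceeds any given level with positive probability. Summing the failure probabilities as in Lemma A-1, we find that

$$
\mathcal A=\{\eta_t\ge2^t\text{ for all }t\ge2\}
$$

has positive $P_0$-probability.

*Step 2: summable distances.* Let $\eta_t'$ be the predictor computed from the same observations with the parameters (4). The nonrandom difference $\Delta_t=\eta_t'-\eta_t$ solves

$$
\Delta_t+\sum_j\theta_j\Delta_{t-j}=\Theta(1)\delta.
$$

By the assumption on $\Theta$, $\Delta_t\to\delta$ geometrically. The second shape parameters are $b_t=\nu/(1+e^{\eta_t})$ and $b_t'=\nu e^\delta/(1+e^{\eta_t'})$. On $\mathcal A$ they satisfy

$$
b_t+b_t'\le Ce^{-\eta_t},\qquad|\log(b_t'/b_t)|\le|\Delta_t-\delta|+Ce^{-\eta_t}.
$$

By (A-2), the conditional law of $X_t$ under $P_0$ is that of $E/b_t+R$, with $R$ independent of $E$. For $\eta_t\ge0$ the first shape lies in $[\nu/2,\nu]$, so $\mathbb E|R|\le C$. The same holds under $P_\delta$ when $\eta'_t\ge0$. Direct integration gives

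$$
d_{TV}(E/b+r,\,E/b)\le b|r|,\qquad d_{TV}(E/b,\,E/b')\le|\log(b'/b)|.
$$

Let $\varepsilon_t$ be the total variation distance between the two conditional laws of $X_t$. On $\mathcal A$, for all large $t$, we obtain $\varepsilon_t\le|\Delta_t-\delta|+Ce^{-\eta_t}$. Hence $\sum_t\varepsilon_t<\infty$ on $\mathcal A$.

*Step 3: the likelihood ratio.* Let $\ell_t>0$ be the ratio of the conditional density under $P_\delta$ to that under $P_0$, evaluated at $X_t$. Then $\mathbb E_0(|\ell_t-1|\mid\mathcal F_{t-1})=2\varepsilon_t$, so for every $M$,

$$
\mathbb E_0\sum_t|\ell_t-1|\,1\{\varepsilon_1+\cdots+\varepsilon_t\le M\}\le2M.
$$

Thus $\sum_t|\ell_t-1|<\infty$ almost surely on $\mathcal A$, and $\prod_{t\le n}\ell_t$ has a positive limit there. The $P_0$-almost sure limit of the likelihood ratios is the density of the absolutely continuous part of $P_\delta$ with respect to $P_0$. This part is nonzero, so the two laws are not mutually singular.

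Suppose that an estimator were consistent under both laws, with $\delta\ne0$. Along a subsequence it would converge almost surely under each of them. The two limits differ, since $e^\delta\ne1$ and $\Theta(1)\ne0$. The laws would then be singular, a contradiction. $\square$

### A-4 Proof of Theorem 4.1

For (a), inequality (A-3) gives $P(|X_t|\le K|\eta_t|\mid\mathcal F_{t-1})\le2K|\eta_t|/w(\eta_t)$, which implies (H1). Condition (H2) holds by continuity, and Lemma A-1 applies.

We prove (b) and (c) together. The state $\mathbf S_t$ in (A-5), with $\omega_t=\alpha$, is a Markov chain. Since $\boldsymbol\pi\ne\mathbf 0$, the pair $(Y_t,\mu_t)$ is a function of $(\mathbf S_t,\mathbf S_{t+1})$. Conversely, $\mathbf S_t$ is a function of the preceding $m$ pairs. Stationary solutions therefore correspond to invariant probability laws of this chain.

*Step 1: linearization.* Let $a\ge b$ be the larger and the smaller shape at a given value $\eta$, and put $\operatorname{sign}(0)=1$. By (A-2),

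$$
\operatorname{sign}(\eta)X\overset d=\log\frac{a+1}{b+1}+\frac Eb-\frac{E'}a+Z,\qquad
Z=\log\frac{G_{a+1}}{a+1}-\log\frac{G'_{b+1}}{b+1}.
\tag{A-12}
$$

We have $\mathbb E|Z|\le C$ uniformly in $a$ and $b$. Indeed, for $s\ge1$, $\mathrm{Var}(\log G_s)=\psi'(s)\le\psi'(1)$ and $|\psi(s)-\log s|\le1$.

In case (b), $1/b=w$ and $1/a=we^{-|\eta|}$, where $w=w(\eta)$. Hence

$$
\log\frac{a+1}{b+1}-|\eta|=\log\frac{1+we^{-|\eta|}}{1+w}\in[-\log(1+w),0].
$$

The right side of (A-12) is thus $|\eta|(1+\kappa E)$ plus a term whose $L^1$ norm is $O(\log(2+|\eta|))$.

In case (c), $a\in[\nu/2,\nu)$ and $|\eta|=\psi(a)-\psi(b+1)+1/b$, so $1/b=|\eta|+O(1)$. The right side of (A-12) is thus $|\eta|E$ plus a term bounded in $L^1$.

Realize the chain through (A-12), using independent exponential and uniform variables at each step, and let $\{\mathcal G_t\}$ be their filtration. In both cases,

$$
\mathbf S_{t+1}=\mathbf Q_t\mathbf S_t+\mathbf u_t,\qquad
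\mathbb E(\|\mathbf u_t\|\mid\mathcal G_{t-1})\le C\log(2+\|\mathbf S_t\|),
$$

where the $\mathbf Q_t$ are as in Section 4 and $\mathbf Q_t$ is independent of $\mathcal G_{t-1}$. In particular,

$$
\mathbb E(2+\|\mathbf S_{t+1}\|\mid\mathcal G_{t-1})\le C(2+\|\mathbf S_t\|).
\tag{A-13}
$$

Write $\mathbf M_{n,k}=\mathbf Q_n\cdots\mathbf Q_{k+1}$, with $\mathbf M_{n,n}=\mathbf I$, and $\mathbf M_n=\mathbf M_{n,0}$. For $\mathbf S_1=\mathbf x$, iteration, (A-13) and Jensen's inequality give

$$
\mathbf S_{n+1}=\mathbf M_n\mathbf x+\sum_{k=1}^n\mathbf M_{n,k}\mathbf u_k,\qquad
\mathbb E_{\mathbf x}\|\mathbf u_k\|\le Ck\log(2+\|\mathbf x\|).
\tag{A-14}
$$

*Step 2: irreducibility.* We claim that $\boldsymbol\pi,\mathbf H\boldsymbol\pi,\ldots,\mathbf H^{m-1}\boldsymbol\pi$ form a basis. Otherwise their span is a proper invariant subspace, so some complex left eigenvector of $\mathbf H$ annihilates $\boldsymbol\pi$. A left eigenvector with eigenvalue $z$ is proportional to $(z^{m-1},\ldots,z,1)$, and $z^m+\sum_i\theta_iz^{m-i}=0$. If it annihilates $\boldsymbol\pi$, then also $z^m-\sum_i\varphi_iz^{m-i}=0$. For $z=0$ this means $\varphi_m=\theta_m=0$. For $z\ne0$ it makes $1/z$ a common zero of $\Phi$ and $\Theta$. Both cases are excluded.

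By (A-5), given $\mathbf S_1=\mathbf x$, the vector $\mathbf S_{m+1}$ is therefore an invertible affine function of $(X_1,\ldots,X_m)$. These variables have a positive joint density that is jointly continuous in its argument and in $\mathbf x$. Hence the $m$-step transition density is positive and continuous. It follows that every skeleton chain is Lebesgue-irreducible and aperiodic, and that compact sets are small for it. Also, every invariant law charges every open ball.

*Step 3: the case $\gamma(W)<0$.* Choose $n$ with $\mathbb E\log\|\mathbf M_n\|<0$. We have $\mathbb E\|\mathbf M_n\|<\infty$, and $(x^s-1)/s$ decreases to $\log x$ as $s\downarrow0$. So there is $s\in(0,1)$ with $\rho\equiv\mathbb E\|\mathbf M_n\|^s<1$. Since $\mathbf M_{n,k}$ is independent of $\mathbf u_k$, (A-14) gives

$$
\mathbb E_{\mathbf x}\|\mathbf S_{n+1}\|^s\le\rho\|\mathbf x\|^s+C\log(2+\|\mathbf x\|).
$$

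Let $\mathsf P$ be the transition kernel and $F(\mathbf x)=1+\|\mathbf x\|^s$. Then $\mathsf P^nF\le\rho'F+C1_{\mathcal K}$ for some $\rho'<1$ and some compact set $\mathcal K$.

By the geometric ergodic theorem (Meyn and Tweedie, 1993, Theorem 15.0.1), $\mathsf P^n$ has a unique invariant law $\Lambda$. Moreover, $\int F\,d\Lambda<\infty$ and

$$
d_{TV}(\mathsf P^{nk}(\mathbf x,\cdot),\Lambda)\le CF(\mathbf x)e^{-ck}.
$$

The law $\Lambda\mathsf P$ is also invariant for $\mathsf P^n$, so $\Lambda\mathsf P=\Lambda$. The distance to $\Lambda$ does not increase with time, so a geometric bound holds at all times. Integrating it against $\Lambda$ gives geometric β-mixing.

*Step 4: the case $\gamma=\gamma(W)>0$.* We use the following result.

> **(Karlsson and Margulis, 1999, Lemma 4.1.)** Let $\mathsf T$ be an ergodic measure-preserving map of a probability space. Let $f_n$ be integrable functions with $f_0=0$, $f_{n+k}\le f_k+f_n\circ\mathsf T^k$ and $\inf_{n\geq1}\mathbb Ef_n/n>0$. With positive probability, there are infinitely many $n$ such that $f_n>f_{n-k}\circ\mathsf T^k$ for all $1\le k\le n$.

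Apply it to the shift of $\{W_t\}$ and $f_n=\log\|\mathbf M_n\|-n\gamma/2$. The induced $\ell^1$ norm is attained at one of the $m$ unit vectors. So there are an index $i$ and an event $\Omega_0$, of probability $p_0>0$, on which infinitely many $n$ satisfy

$$
\|\mathbf M_n\mathbf e_i\|=\|\mathbf M_n\|,\qquad
\|\mathbf M_{n,k}\|\le e^{-\gamma k/2}\|\mathbf M_n\|\quad(1\le k\le n).
$$

Taking $k=n$ shows that $\|\mathbf M_n\|\ge e^{\gamma n/2}$ for these $n$.

Let $\|\mathbf x-L\mathbf e_i\|\le1$, and put $\Sigma=\sum_{k\ge1}e^{-\gamma k/2}\|\mathbf u_k\|$. For the same $n$, (A-14) gives

$$
\|\mathbf S_{n+1}\|\ge\|\mathbf M_n\|(L-1-\Sigma).
$$

It also gives $\mathbb E_{\mathbf x}\Sigma\le C\log(L+3)$. For $L$ large, Markov's inequality yields $P_{\mathbf x}(\Sigma>L-2)\le p_0/2$ throughout this ball. From every point of the ball, with probability at least $p_0/2$, we thus have

$$
\|\mathbf S_{n+1}\|\ge e^{\gamma n/2}\quad\text{for infinitely many }n.
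\tag{A-15}
$$

Suppose that an invariant law exists, and start the chain from it. By Step 2, (A-15) has positive probability. On the other hand, put $Z_t=\log(2+\|\mathbf S_t\|)$. By (A-13), $(Z_2-Z_1)^+$ is integrable. Birkhoff's theorem, applied to the increments, shows that $Z_n/n$ converges almost surely. By stationarity, $Z_n/n\to0$ in probability, so the limit is zero. This contradicts (A-15). $\square$
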